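\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eee}{\mathrm{e}}
\newcommand{\kT}{k_{\rm B}T}

\title{Algebraic tail of the pair distribution functions of a superfluid spin-$1/2$ Fermi gas at nonzero temperature, to all orders beyond the linearized time-dependent BCS theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
According to the linearized time-dependent BCS theory and to harmonic quantum hydrodynamics, the pair distribution functions $g_{\sigma\sigma'}$ of an unpolarized superfluid Fermi gas at low nonzero temperature reach their asymptotic value exponentially and from below. We show that the approach is in fact algebraic and from above. The deviation is $3\alpha^2/64\pi^2r^6$ in 3D and $\alpha^2/16\pi^2r^4$ in 2D, where $\alpha=\kT\,\partial_\mu\ln\rho_s$ and $\rho_s$ is the fully renormalized superfluid density. We derive this law from the lattice-regularized Hamiltonian, to all orders of the loop expansion around BCS theory, for any interaction strength and any nonzero temperature in the paired phase. We then find that (i) the tail appears in the Gaussian fluctuation approximation, with an explicit amplitude that never vanishes, (ii) at low temperature the deviation changes sign at a distance exceeding the thermal phonon wavelength only by a logarithmic factor, and (iii) the amplitude diverges at the superfluid transition, with an explicit crossover to $\ln^2r/r^4$ in 2D. Points (ii) and (iii) also use the standard effective theories of these regimes.
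\end{abstract}

\tableofcontents

\section{Introduction, motivations, failure of the exponential law}\label{sec1}

Consider a homogeneous unpolarized gas of spin-$1/2$ fermions of mass $m$, with contact attraction, in dimension $d=2$ or $3$. It is in equilibrium at chemical potential $\mu$ and temperature $T=1/k_{\rm B}\beta>0$, and has total density $\rho$. We study the deviations
\begin{equation}
\delta g_{\sigma\sigma'}(\rr,\rr')=\langle\hat\psi^\dagger_\sigma(\rr)\hat\psi^\dagger_{\sigma'}(\rr')\hat\psi_{\sigma'}(\rr')\hat\psi_\sigma(\rr)\rangle-(\rho/2)^2
\end{equation}
at large $r=|\rr-\rr'|$.

Castin \cite{Castin} has calculated them in the linearized time-dependent BCS theory, which unlike static BCS theory contains the phonons. Let $c$ be the speed of sound, $\xi=\hbar/mc$ the healing length and $\lambda=\hbar c/\kT$ the thermal phonon wavelength. At low temperature and large distance he obtains $\delta g_{\sigma\sigma'}\simeq\delta g_{1\phi}$, with the one-phonon law
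\begin{equation}\label{eq:onephonon}
\delta g_{1\phi}(r)=-\frac{\rho\xi}{4\lambda^3}\sum_{n\geq1}n^2\times
\begin{cases}
(2\pi/r)\,\eee^{-2\pi nr/\lambda}&\mbox{in } d=3,\\
4\pi K_0(2\pi nr/\lambda)&\mbox{in } d=2.
\end{cases}
\end{equation}
This is negative and decays exponentially. Quantum hydrodynamics with non-interacting phonons gives the same expression, and the exponential decay in 3D is a textbook statement \cite{LP,ACP}. Reference \cite{Castin} ends on two open problems. One is the comparison with the Gaussian fluctuation approximation, which has since been implemented numerically in 2D at $T=0$ \cite{KPS}. The other is the behavior at higher temperatures, where an ever slower exponential decay is suggested as the transition is approached in 3D.

A heuristic argument shows what (\ref{eq:onephonon}) misses. Let $2\varphi$ be the phase of the pairs. A static phase gradient costs a grand potential $K(\nabla\varphi)^2/2$ per unit volume, with stiffness $K=\hbar^2\rho_s/m$. It therefore changes the density of each spin component by $-(\partial_\mu K)(\nabla\varphi)^2/4$. The thermal correlations of $\nabla\varphi$ decay only as $1/r^d$, and those of $(\nabla\varphi)^2$ as their square, which is positive. This argument treats the phase as a free classical field and ignores the fermionic quasi-particles, so it cannot be trusted as it stands for the equal-time function of a strongly interacting gas. We shall show that the amplitude it suggests receives no correction:
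\begin{equation}\label{eq:main}
\boxed{\lim_{r\to+\infty}r^{2d}\,\delta g_{\sigma\sigma'}(\rr,\rr')=\frac{d(d-1)}{8\,\Omega_d^2}\,\alpha^2
\quad\mbox{with}\quad\alpha=\kT\left(\frac{\partial\ln\rho_s}{\partial\mu}\right)_T}
\end{equation}
Here $\Omega_2=2\pi$ and $\Omega_3=4\pi$. Law (\ref{eq:onephonon}) remains correct when $T\to0$ at fixed $r/\lambda$, and the trough found in \cite{Castin} survives. At fixed $T>0$ and $r\to+\infty$, however, neither its form nor its sign is the true one.

The closest earlier result is due to Fujii, Hongo and Enss \cite{FHE}. They coupled two static impurities to the density of a 3D superfluid with a weak constant $g$, and evaluated two-phonon exchange at one loop with the zero-temperature phonon Lagrangian. For $r\gg\lambda$ they found the potential $-3g^2\kT/[16\pi^2(mc^2)^2r^6]$. This is the counterpart, for the static susceptibility, of the 3D low-temperature limit of (\ref{eq:main}). More generally, it is well known that pairs of Goldstone modes generate power laws \cite{PP,KG}. What we add is the amplitude at every temperature and every loop order, in 2D as well as in 3D, its derivation for the equal-time functions from the fermionic Hamiltonian, and the consequences drawn from it.

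We derive (\ref{eq:main}) in section \ref{sec2}, apply it to the two open problems of \cite{Castin} in section \ref{sec3}, and conclude in section \ref{sec4}. Three technical estimates are proved in the appendices.

\section{Obtaining the tail of the $\delta g_{\sigma\sigma'}$ to all orders}\label{sec2}

Section \ref{sec2_1} defines the expansion and the precise sense in which (\ref{eq:main}) holds. Section \ref{sec2_2} singles out the only soft variable, the static phase, and section \ref{sec2_3} integrates out all the others. The remaining classical problem is solved at large distances in sections \ref{sec2_4} and \ref{sec2_5}.

\subsection{Model, loop expansion and precise statement}\label{sec2_1}

We regularize the contact interaction on a cubic lattice, whose spacing $b$ is the unit of length in this section and in the appendices. Hopping is between nearest neighbors,\footnote{A parabola restricted to the Brillouin zone is not analytic at the zone edge, and would introduce spurious power laws.} so that $\xi_\kk=(\hbar^2/m)\sum_i(1-\cos k_i)-\mu$. As in \cite{NS,VSR}, we count loops by introducing $N$ copies of the fermions:
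\begin{equation}
\hat H=\sum_{\kk,\sigma}\sum_{p=1}^N\xi_\kk\,\hat c^\dagger_{\kk\sigma p}\hat c_{\kk\sigma p}+\frac{g_0}{N}\sum_\xx\hat P^\dagger(\xx)\hat P(\xx),\qquad\hat P=\sum_{p=1}^N\hat\psi_{\downarrow p}\hat\psi_{\uparrow p},
\end{equation}
with $g_0<0$. The physical gas is $N=1$. Densities are summed over the copies, and for $\rr\neq\rr'$, $\delta g_{\sigma\sigma'}$ is their connected equal-time correlation function. In its expansion in powers of $1/N$, the term of order $N$ is the linear response of the BCS equations, that is, the theory used in \cite{Castin}. The term of order $N^0$ is the correction due to Gaussian fluctuations, including the shift of the order parameter \cite{He}.

Our only assumption on $\mu$ and $T>0$ is that the gap equation has a solution $\Delta>0$:
\begin{equation}\label{eq:gap}
\frac1{|g_0|}=\int_{\kk,\omega}\frac1D,\qquad D=\omega^2+\xi_\kk^2+\Delta^2,\qquad\int_{\kk,\omega}\equiv\int\frac{\dd^dk}{(2\pi)^d}\,\kT\sum_\omega,
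\end{equation}
where $\omega$ runs over the fermionic Matsubara energies.

To define $\rho_s$, multiply the hopping amplitude from $\xx$ to $\xx+\mathbf e_i$ by $\eee^{-\ii a_i(\xx)}$. A uniform link field $\mathbf a=\mathbf Q$ twists the boundary conditions, and raises the grand potential per unit volume by \cite{FBJ}
\begin{equation}\label{eq:defK}
\tfrac12KQ^2+O(Q^4),\qquad K=\hbar^2\rho_s/m.
\end{equation}
Thus $K$ and $\alpha$ are themselves series in $1/N$. Our statement is that \emph{in the thermodynamic limit, at fixed $b$, equation (\ref{eq:main}) holds for the coefficient of every power of $1/N$.} All estimates in this section refer to such coefficients, with constants $C$ and $\kappa>0$ that may depend on the order.

\subsection{Isolating the static phase}\label{sec2_2}

We add a source $h_\sigma(\xx,\tau)$ to the chemical potential, with $\tau\in[0,\beta]$, and decouple the interaction with a pairing field $\Psi$:
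\begin{equation}
Z[h]=\int\mathcal D\Psi\,\eee^{-NS},\qquad S=\int_0^\beta\!\dd\tau\sum_\xx\frac{|\Psi|^2}{|g_0|}-\ln Z_{\rm F}[\Psi,\mathbf a,h].
\end{equation}
Here $Z_{\rm F}$ is the partition function of one copy of free fermions in the given fields, and $\mathbf a=0$ for now. On each site we write the time average of $\Psi$ in polar form:
\begin{equation}
\Psi(\xx,\tau)=\eee^{2\ii\varphi(\xx)}\,[\Delta+A(\xx,\tau)+\ii B(\xx,\tau)],\qquad\int_0^\beta\!\dd\tau\,B=0.
\end{equation}
The Jacobian is $\prod_\xx[\Delta+\bar A(\xx)]$, with $\bar A$ the time average of $A$. The time-independent rotation $\hat\psi\to\eee^{\ii\varphi}\hat\psi$ removes $\varphi$ from $\Psi$ and transfers it to the links:
\begin{equation}\label{eq:link}
a_i(\xx)=\varphi(\xx+\mathbf e_i)-\varphi(\xx).
\end{equation}
Only phase differences remain, so the absence of a condensate in 2D causes no infrared divergence.

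We expand $S$ to second order at $h=0$, using the Nambu Green's function $-(\ii\omega+\xi_\kk\tau_3+\Delta\tau_1)/D$. In normalized Fourier components, with $\nu$ a bosonic Matsubara energy,
\begin{multline}\label{eq:S2}
S_2=\sum_{\qq,\nu\neq0}(A^*_{\qq\nu},B^*_{\qq\nu})\,M(\qq,\nu)\binom{A_{\qq\nu}}{B_{\qq\nu}}\\
+\sum_\qq\left[\Sigma_{22}(\qq,0)|A_{\qq0}|^2+4\beta\Delta^2\Sigma_{11}(\qq,0)|\varphi_\qq|^2\right].
\end{multline}
Let the indices $\pm$ denote the arguments $(\kk+\qq,\omega+\nu)$ and $(\kk,\omega)$. The fermion bubbles on the diagonal of $M$ are $-\int_{\kk,\omega}(\omega_+\omega_-+\xi_+\xi_-\mp\Delta^2)/D_+D_-$, with the upper sign for $A$. To them is added $1/|g_0|=\int_{\kk,\omega}(D_++D_-)/2D_+D_-$. Hence
\begin{gather}
M=\begin{pmatrix}\Sigma_{22}&W\\-W&\Sigma_{11}\end{pmatrix},\qquad
\Sigma_{11}=\int_{\kk,\omega}\frac{\nu^2+(\xi_+-\xi_-)^2}{2D_+D_-},\label{eq:s11}\\
\Sigma_{22}=\Sigma_{11}+\int_{\kk,\omega}\frac{2\Delta^2}{D_+D_-},\qquad
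W=\int_{\kk,\omega}\frac{\omega_+\xi_--\omega_-\xi_+}{D_+D_-},\nonumber
\end{gather}
the sign of $W$ being a matter of Fourier convention. Since $W$ is real, $\det M=\Sigma_{11}\Sigma_{22}+W^2>0$ for $\nu\neq0$. For $\nu=0$ we have $W=0$ and $\Sigma_{22}>0$. The only soft mode is therefore $\varphi$. Its kernel vanishes only at $\qq=0$, where it equals $\beta K^{\rm sta}q^2/2+O(q^4)$ with
\begin{equation}\label{eq:Ksta}
K^{\rm sta}=4\Delta^2\int_{\kk,\omega}\frac{(\partial_{k_1}\xi_\kk)^2}{D^2}>0.
\end{equation}

\subsection{Eliminating the other fields}\label{sec2_3}

We integrate over $A$ and $B$, for an arbitrary static link field:
\begin{equation}
\eee^{-\mathcal S[\mathbf a,h]}=\int\mathcal DA\,\mathcal DB\,\prod_\xx[\Delta+\bar A(\xx)]\;\eee^{-NS}.
\end{equation}
The functional $\mathcal S$ is invariant under translations in space and time, under the cubic group and under spin exchange. It has two further properties.
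\begin{itemize}
\item[(P1)] \emph{Localization.} Each Taylor coefficient of $\mathcal S$ in $\mathbf a$ and $h$ is bounded by $C\eee^{-\kappa L}$, uniformly in the times, where $L$ is the diameter of the set of its spatial arguments. Appendix \ref{appA} deduces this from the positivity found above.
\item[(P2)] \emph{Time reversal.} $\mathcal S$ is unchanged by $\mathbf a\to-\mathbf a$, $h(\tau)\to h(\beta-\tau)$. To see this, transpose the time-ordered trace $Z_{\rm F}$ in the site occupation basis. This reverses time, reverses $\mathbf a$ and exchanges $\Psi$ with $\Psi^*$. The measure is invariant under $(A,B)(\tau)\to(A,-B)(\beta-\tau)$.
\end{itemize}
We now differentiate $\ln Z[h]$ twice at $h=0$. With $O=-\delta\mathcal S/\delta h_\sigma$ and $O_{\sigma\sigma'}=-\delta^2\mathcal S/\delta h_\sigma\delta h_{\sigma'}$ taken at equal times,
\begin{equation}\label{eq:split}
\boxed{\delta g_{\sigma\sigma'}(\rr,\rr')=\langle O(\rr)O(\rr')\rangle_{\rm c}+\langle O_{\sigma\sigma'}(\rr,\rr')\rangle}
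\end{equation}
The averages are over $\varphi$, with weight $\eee^{-\mathcal S[\mathbf a,0]}$ and $\mathbf a$ given by (\ref{eq:link}), and the index c means connected. Since $\mathbf a$ is static and couples equally to both spins, $O$ depends neither on $\tau$ nor on $\sigma$. By (P2), $O$ and $\mathcal S[\mathbf a,0]$ are then \emph{even} in $\mathbf a$.

We expand these averages in Feynman graphs whose lines are contractions of two link fields. Each order contains finitely many graphs. In Fourier space the lines are bounded, by (\ref{eq:S2}) and (\ref{eq:Ksta}), and the vertices are bounded, by (P1). Every graph thus converges on the Brillouin zone, and every moment of $\mathbf a$ is bounded uniformly in the positions. By (P1), the last term of (\ref{eq:split}) is then $O(\eee^{-\kappa r})$.

Two consequences are immediate. The difference $\delta g_{\uparrow\uparrow}-\delta g_{\uparrow\downarrow}$ decays exponentially at every order. So does the linearized time-dependent BCS result at every temperature, because the first term of (\ref{eq:split}) needs at least two lines and starts at order $N^2\times N^{-2}=N^0$.

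\subsection{The dressed phase line}\label{sec2_4}

Let $\tilde\Pi_{ij}(\qq)$ be the one-line-irreducible two-point function of the link field, including the quadratic part of $\mathcal S$. With $u_i=\eee^{\ii q_i}-1$, the dressed line $Y_{ij}(\xx)=\langle a_i(\xx)a_j(\mathbf 0)\rangle$ has the Fourier transform
\begin{equation}\label{eq:dyson}
\tilde Y_{ij}(\qq)=\frac{u_iu_j^*}{\sum_{kl}u_k^*\tilde\Pi_{kl}(\qq)u_l},\qquad\mbox{and}\qquad\tilde\Pi_{ij}(\mathbf 0)=\beta K\delta_{ij}.
\end{equation}
To obtain the second relation, add a uniform $\mathbf Q$ to (\ref{eq:link}). The $Q^2$ term of the grand potential (\ref{eq:defK}) is the sum of the graphs with two legs of zero wave vector. The reducible ones vanish, because a periodic phase has no uniform gradient.

We claim that
\begin{equation}\label{eq:dipole}
Y_{ij}(\xx)=\frac{\kT}{K}\,\frac{\delta_{ij}-d\,x_ix_j/x^2}{\Omega_d\,x^d}+O\!\left(\frac{\ln x}{x^{d+1}}\right).
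\end{equation}
Such dipolar laws are known for classical gradient models \cite{GK}. We give a direct derivation, because its main estimate is needed again in section \ref{sec2_5}.

Call \emph{roots} the two vertices of a graph at which the external points enter. We sum all self-energy insertions into dressed lines, which leaves the skeleton graphs. All vertices have an even number of legs, so a set of non-root vertices is attached to the rest by an even number of lines. In a skeleton this number is not two, hence it is \emph{at least four}.

Suppose that $|Y_{ij}(\xx)|\leq C(1+x)^{-d}$, and that at least $k$ lines must be cut to separate the roots. Give each vertex a position: its external point for a root, that of one of its legs otherwise. The legs are displaced from this position by vectors $\mathbf w$, with exponentially decreasing weights by (P1). For a line $e$, let $\ell_e$ be one plus the distance between its two vertices. The line is bounded by $C\ell_e^{-d}(1+w)^d(1+w')^d$, and the last two factors are absorbed by the weights.

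Appendix \ref{appB} assigns to each configuration a forest $F$, made of two trees that grow from the roots and together reach all vertices. It shows that, when the roots are a distance $r$ apart,
\begin{equation}\label{eq:forest}
\boxed{\prod_e\ell_e^{-d}\leq\frac{C}{r^{kd}}\prod_{e\in F}\ell_e^{-2d}}
\end{equation}
For each of the finitely many possible $F$, the vectors along its lines parametrize the positions of the non-root vertices. The product on the right is summable over these vectors, so the graph is $O(r^{-kd})$.

We now obtain (\ref{eq:dipole}) by induction on the order. The skeletons of $\Pi$ at a given order involve $Y$ at lower orders only. If both external legs are on the same vertex, the graph decays exponentially by (P1). Otherwise a cut between the roots has an odd number of lines, and not one, so $k=3$. Hence $\Pi_{ij}(\xx)=O(x^{-3d})$. Appendix \ref{appC} shows that this bound and (\ref{eq:dyson}) imply (\ref{eq:dipole}) at the order considered.

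\subsection{The large-distance limit}\label{sec2_5}

In the skeletons of $\langle O(\rr)O(\rr')\rangle_{\rm c}$, the roots are the two vertices $O$. All cuts are even, so $k=2$. By (\ref{eq:forest}), $r^{2d}$ times the summand is bounded, independently of $r$, by a summable function of the vectors along $F$ and of the $\mathbf w$. By dominated convergence we may let $r\to+\infty$ with all these vectors fixed, along any sequence for which the direction of $\rr-\rr'$ converges.

In this limit the two trees keep a finite size, and the lines between them have length $r+O(1)$. If there are more than two such lines, the limit is zero. If there are exactly two, each may be replaced by the leading term of (\ref{eq:dipole}) at $\rr-\rr'$.

For large $r$, the rule of appendix \ref{appB} selects $F$ exactly when each of its trees is the minimal spanning tree of its own half of the graph. Summing over $F$ at fixed halves therefore restores unrestricted sums over the positions within each half.

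Each half is a skeleton of the irreducible function with one vertex $O$ and two amputated legs. Conversely, joining two such skeletons gives a skeleton, since a set of non-root vertices that meets both halves has at least $4+4-4=4$ outgoing lines. Let $\Gamma_{ij}$ be this irreducible function, summed over the positions of its legs. The two joining lines are interchangeable, which gives a factor $1/2$:
\begin{equation}\label{eq:twolines}
\langle O(\rr)O(\rr')\rangle_{\rm c}=\frac12\sum_{ijkl}\Gamma_{ij}\Gamma_{kl}\,Y_{ik}(\rr-\rr')\,Y_{jl}(\rr-\rr')+o(r^{-2d}).
\end{equation}

It remains to identify $\Gamma_{ij}$. A uniform source is a shift of $\mu$, so $\partial_\mu\mathcal S=-2\beta\sum_\xx O(\xx)$. Differentiating the graphs of $\tilde\Pi_{ij}(\mathbf 0)$ with respect to $\mu$ thus inserts one vertex $O$ in all possible ways. With (\ref{eq:dyson}), this gives
\begin{equation}\label{eq:ward}
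\boxed{\Gamma_{ij}=-\frac{\kT}{2}\,\partial_\mu\tilde\Pi_{ij}(\mathbf 0)=-\frac12(\partial_\mu K)\,\delta_{ij}}
\end{equation}
Finally, $\sum_{ij}(\delta_{ij}-d\,x_ix_j/x^2)^2=d(d-1)$ in every direction. Equations (\ref{eq:split}), (\ref{eq:dipole}), (\ref{eq:twolines}) and (\ref{eq:ward}) then yield
\begin{equation}
\lim_{r\to+\infty}r^{2d}\,\delta g_{\sigma\sigma'}=\frac12\left(\frac{\partial_\mu K}{2}\right)^2\left(\frac{\kT}{K}\right)^2\frac{d(d-1)}{\Omega_d^2},
\end{equation}
which is (\ref{eq:main}).

As a check, note that $O$ does not depend on time, so the static susceptibility of the total density has the tail of $-4\beta\,\delta g_{\sigma\sigma'}$. Two weakly coupled impurities in 3D thus interact through $-3g^2\kT(\partial_\mu\ln\rho_s)^2/16\pi^2r^6$. At low temperature $\partial_\mu\ln\rho_s\to1/mc^2$ in the continuum, and we recover equation (16) of \cite{FHE}.

\section{Explicit results on the tail}\label{sec3}

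We now take the zero-range limit $b\to0$ in the amplitude and set $N=1$. In terms of the Fermi wave number, equation (\ref{eq:main}) reads
\begin{equation}
\frac{\delta g_{\sigma\sigma'}}{(\rho/2)^2}\stackrel{d=3}{\sim}\frac{27\pi^2}{16}\,\frac{\alpha^2}{(k_{\rm F}r)^6},\qquad
\frac{\delta g_{\sigma\sigma'}}{(\rho/2)^2}\stackrel{d=2}{\sim}\frac{\alpha^2}{(k_{\rm F}r)^4}.
\end{equation}
We evaluate $\alpha$ at Gaussian order in section \ref{sec3_1}. We then study low temperatures in section \ref{sec3_2}, the vicinity of the transition in section \ref{sec3_3} and the structure factor in section \ref{sec3_4}.

\subsection{What the Gaussian fluctuation approximation gives}\label{sec3_1}

At order $N^0$, $\alpha$ is to be calculated with the stiffness (\ref{eq:Ksta}) of static BCS theory. Let $\epsilon_\kk=(\xi_\kk^2+\Delta^2)^{1/2}$ and $f(\epsilon)=1/(\eee^{\beta\epsilon}+1)$, and let $\rho^{\rm sta}$ be the BCS density. The sum $\kT\sum_\omega1/D=[1-2f(\epsilon_\kk)]/2\epsilon_\kk$ and an integration by parts give Landau's formula:
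\begin{equation}\label{eq:rhos}
\rho_s^{\rm sta}=\frac{4\hbar^2\Delta^2}{md}\int_{\kk,\omega}\frac{k^2}{D^2}=\rho^{\rm sta}+\frac{2\hbar^2}{md}\int\frac{\dd^dk}{(2\pi)^d}\,k^2f'(\epsilon_\kk).
\end{equation}
Set $I_0=\int_{\kk,\omega}1/D^2$ and $I_1=\int_{\kk,\omega}\xi_\kk/D^2$. The gap equation gives $\partial_\mu\Delta^2=2I_1/I_0$. The first form of (\ref{eq:rhos}), integrated by parts, gives $\partial_\mu\rho_s^{\rm sta}|_\Delta=4\Delta^2I_0$. The second form gives the derivative with respect to $\Delta^2$, since $\partial\rho^{\rm sta}/\partial\Delta^2=2I_1$. Therefore
\begin{equation}\label{eq:alphaG}
\boxed{\alpha^{\rm Gauss}=\frac{\kT}{\rho_s^{\rm sta}}\left[4\Delta^2I_0+\frac{4I_1^2}{I_0}+\frac{2\hbar^2}{md}\,\frac{I_1}{I_0}\int\frac{\dd^dk}{(2\pi)^d}\,\frac{k^2f''(\epsilon_\kk)}{\epsilon_\kk}\right]>0}
\end{equation}
All three terms are positive. Indeed $f''(\epsilon)>0$ for $\epsilon>0$. Also $I_1>0$, because $\xi_\kk/D^2$ is odd in $\xi_\kk$, while the density of states is nondecreasing and vanishes for $\xi_\kk<-\mu$.

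The tail is thus present throughout the BEC-BCS crossover, at every nonzero temperature at which $\Delta>0$. No expansion in the number of broken pairs has been made. This settles the large-distance part of the comparison proposed in \cite{Castin}: far enough out, the Gaussian correction always exceeds the linearized time-dependent BCS term.

\subsection{Low temperatures: a last change of sign}\label{sec3_2}

To find where the tail takes over, we use quantum hydrodynamics with its nonlinear terms retained. The Euclidean action is \cite{SW}
\begin{equation}
-\int_0^\beta\!\dd\tau\int\dd^dr\;P\!\left(\mu+h-\ii\partial_\tau\varphi-\frac{\hbar^2(\nabla\varphi)^2}{2m}\right),
\end{equation}
where $P(\mu)$ is the ground-state pressure and $\varphi$ now depends on $\tau$. Measure $\rr$ in units of $\lambda$, $\tau$ in units of $\beta$, $h$ in units of $mc^2$ and $\varphi$ in units of $\lambda/\xi$. The temperature then appears only in a prefactor $1/\eta$ of the action, with
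\begin{equation}
\eta=\frac{\xi}{\rho\lambda^{d+1}}=\frac{1}{\rho\xi^d}\left(\frac{\kT}{mc^2}\right)^{d+1}\ll1.
\end{equation}
Hence $\delta g_{\sigma\sigma'}/\rho^2=\eta F_0(r/\lambda)+\eta^2F_1(r/\lambda)+\ldots$, up to gradient corrections.

The first term is (\ref{eq:onephonon}). The curvature of the acoustic branch changes its decay rate by a relative amount $O(\xi^2/\lambda^2)$, which is negligible at the distances found below. In the second term, all modes with $\nu\neq0$ decay over $\lambda/2\pi$. For $r\gg\lambda$ this term therefore reduces, as in section \ref{sec2}, to the tail (\ref{eq:main}), here with $\alpha=\kT/mc^2=\xi/\lambda$. For $T\to0$ and $r\gtrsim\lambda$ we obtain
\begin{equation}\label{eq:lowT}
\boxed{\delta g_{\sigma\sigma'}(\rr,\rr')\simeq\delta g_{1\phi}(r)+\frac{d(d-1)}{8\,\Omega_d^2}\left(\frac{\kT}{mc^2}\right)^2\frac1{r^{2d}}}
\end{equation}
The two contributions cancel at $r_0=\lambda x_0/2\pi$. Only the term $n=1$ of (\ref{eq:onephonon}) matters there, so $x_0$ is the large root of
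\begin{equation}
x^5\eee^{-x}\stackrel{d=3}{=}3\pi^2\eta,\qquad x^4K_0(x)\stackrel{d=2}{=}\pi\eta.
\end{equation}
This gives
\begin{equation}
r_0=\frac{\lambda}{2\pi}\left[\ln\frac1\eta+\frac{3d+1}{2}\ln\ln\frac1\eta+O(1)\right].
\end{equation}
The negative exponential regime is confined to the window $\lambda/2\pi\ll r<r_0$. For the unitary gas with $\mu/E_{\rm F}=0.376$ and $\kT/mc^2=1/4$, we find $\eta\simeq5\times10^{-3}$ and $r_0\simeq2.5\lambda$. Each term of (\ref{eq:lowT}) is then only about $2\times10^{-9}(\rho/2)^2$ at $r_0$, so an observation of the tail would require higher temperatures.

\subsection{Vicinity of the superfluid transition}\label{sec3_3}

The critical region lies beyond any finite loop order. Here we combine (\ref{eq:main}) with the accepted critical theories. The transition is at $\mu=\mu_{\rm c}(T)$.

\subsubsection{Three-dimensional case}

The superfluid density vanishes as $(\mu-\mu_{\rm c})^{\nu_{\rm c}}$, where $\nu_{\rm c}\simeq0.67$ is the exponent of the correlation length $\xi_{\rm c}$ \cite{Josephson}. Its nonuniversal prefactor drops out of $\alpha$, so that for $r\gg\xi_{\rm c}$
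\begin{equation}
\boxed{\delta g_{\sigma\sigma'}(\rr,\rr')\simeq\frac{3\nu_{\rm c}^2}{64\pi^2}\left(\frac{\kT}{\mu-\mu_{\rm c}}\right)^2\frac1{r^6}}
\end{equation}
At $r\approx\xi_{\rm c}$ this scales as $\xi_{\rm c}^{2/\nu_{\rm c}-6}$, like the critical correlation function $r^{2/\nu_{\rm c}-6}$ of an energy-like density. One power law thus gives way to the other on the scale $\xi_{\rm c}$. Below the transition, no parametrically wide range is left for the slow exponential decay envisaged in \cite{Castin}.

\subsubsection{Two-dimensional case}

We must now include the vortices, which the loop expansion does not see. Let $J=\beta K/4$ be the reduced stiffness of the pair phase and $y$ the vortex fugacity, both at a cutoff length $\ell$. Set $X_1=\pi J-2$ and $X_2=4\pi y$. Kosterlitz's equations \cite{Kosterlitz} are $\dd X_1/\dd l=-X_2^2$ and $\dd X_2/\dd l=-X_1X_2$, with $l=\ln(\ell/\ell_0)$. For a suitable microscopic length $\ell_0$, their solution on the superfluid side is
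\begin{equation}
X_1=\sqrt t\,\coth(l\sqrt t),\qquad X_2=\sqrt t/\sinh(l\sqrt t).
\end{equation}
The invariant $t=(\pi\hbar^2\rho_s/4m\kT-2)^2$ vanishes linearly in $\mu-\mu_{\rm c}$.

We run the flow up to $\ell\approx r$, and differentiate $\ln Z$ twice with respect to a local chemical potential, to lowest order in $X_1$ and $X_2$. The variation of the stiffness gives (\ref{eq:main}), with $\alpha$ replaced by $\kT\,\partial_\mu X_1/2$. A vortex and an antivortex at $\rr$ and $\rr'$ have the weight $y(\rr)y(\rr')\ell^{-4}(\ell/r)^{2\pi J}$, in either order. They add $2(\kT\partial_\mu y)^2/r^4$ to the total density correlation, which is $4\delta g_{\sigma\sigma'}$. Hence
\begin{equation}
\delta g_{\sigma\sigma'}\simeq\frac{(\kT)^2}{64\pi^2r^4}\left[(\partial_\mu X_1)^2+2(\partial_\mu X_2)^2\right].
\end{equation}
For $t\ll1$ and $l\gg1$ the dependence on $\mu$ through $t$ dominates. With $s=\sqrt t\,\ln(r/\ell_0)$ and $\alpha=\kT\,\partial_\mu t/4\sqrt t$, we obtain
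\begin{equation}\label{eq:bkt}
\boxed{\delta g_{\sigma\sigma'}(\rr,\rr')\simeq\frac{\alpha^2}{16\pi^2r^4}\left[\left(\coth s-\frac{s}{\sinh^2s}\right)^2+2\left(\frac{1-s\coth s}{\sinh s}\right)^2\right]}
\end{equation}
The bracket tends to one for $s\to+\infty$. The vortices therefore leave (\ref{eq:main}) intact below the transition, with an amplitude that diverges as $1/(\mu-\mu_{\rm c})$. For $s\to0$ the bracket behaves as $2s^2/3$, so that at the transition itself
\begin{equation}
\delta g_{\sigma\sigma'}(\rr,\rr')\sim\frac{(\kT\,\partial_\mu t)^2}{384\pi^2}\,\frac{\ln^2(r/\ell_0)}{r^4}.
\end{equation}
Logarithmic factors of this origin are familiar in the classical planar model \cite{KZ}. Here the coefficient is fixed by the square-root cusp of $\rho_s$.

\subsection{Signature in the structure factor}\label{sec3_4}

The static structure factor obeys $\rho S(q)=\rho+\sum_{\sigma\sigma'}\int\dd^dr\,\eee^{-\ii\qq\cdot\rr}\delta g_{\sigma\sigma'}(\rr,\mathbf 0)$. In 3D we subtract the terms of order $q^0$ and $q^2$, rescale $r$ by $1/q$, and use $\int_0^\infty\dd x\,(\sin x-x+x^3/6)/x^5=\pi/48$. In 2D the second moment of the tail diverges logarithmically and is cut off at $r\approx1/q$. For $q\to0$,
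\begin{equation}
\rho\,[S(q)-S(0)]=
\begin{cases}
s_2q^2+\alpha^2q^3/64+o(q^3)&\mbox{in } d=3,\\[2pt]
-(\alpha^2/8\pi)\,q^2\ln(1/q)\,[1+o(1)]&\mbox{in } d=2,
\end{cases}
\end{equation}
where $s_2$ is a constant. The expansion in even powers of $q$ found in \cite{Castin} at $T>0$ is thus specific to the linearized theory. In 2D the singular term dominates, and $S(q)$ has a local maximum at $q=0$ whenever $\alpha\neq0$.

\section{General conclusion}\label{sec4}

At nonzero temperature, the pair distribution functions of a superfluid Fermi gas approach their asymptotic value from above, as $1/r^{2d}$. The amplitude depends on a single thermodynamic number, $\alpha=\kT\,\partial_\mu\ln\rho_s$, into which all effects of phonon interactions and broken pairs are absorbed. The tail is absent from the linearized time-dependent BCS theory and present from Gaussian order on. It limits the exponential law of \cite{Castin} to a logarithmic window at low temperature, and its amplitude diverges at the transition. In principle it gives access to $|\partial_\mu\ln\rho_s|$ from equilibrium images of the density alone.

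The derivation of (\ref{eq:main}) is order by order and at fixed lattice spacing. We have not summed the series, nor shown that the limits $r\to+\infty$ and $b\to0$ commute. Its application to the zero-range gas with $N=1$ rests on the usual assumption that the loop expansion describes the superfluid phase. Sections \ref{sec3_2} and \ref{sec3_3} rely in addition on quantum hydrodynamics and on critical scaling. The behavior at short and intermediate distances, including the depth of the trough of $g_{\uparrow\downarrow}$, is not addressed here.

\appendix

\section{Localization of the effective action}\label{appA}

We prove (P1). We use the fact that a periodic function of $\kk$, analytic and bounded in a complex strip around the real Brillouin zone, has exponentially decaying Fourier coefficients.

\paragraph{Fermion lines.} With $H_\kk=\xi_\kk\tau_3+\Delta\tau_1$, the Green's function for $0<\tau<\beta$ is $-\eee^{-\tau H_\kk}(1+\eee^{-\beta H_\kk})^{-1}$. The matrix $1+\eee^{-\beta H_\kk}$ is entire in $\kk$. It is invertible for real $\kk$, hence in a strip by compactness. The Green's function is therefore $O(\eee^{-\kappa x})$, uniformly in $\tau$. The Taylor coefficients of $\ln Z_{\rm F}$ are closed loops of such lines.

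\paragraph{Lines of the fields $A$ and $B$.} Write $M=1/|g_0|+\Lambda$, where $\Lambda(\qq,\nu)$ is the Fourier coefficient of a product of two fermion lines. This product is analytic in $\qq$ in a strip, and has a bounded $\tau$ derivative on $]0,\beta[$. Hence $\Lambda=O(1/\nu)$, and for large $|\nu|$
\begin{equation}
M^{-1}=|g_0|-g_0^2\Lambda+O(1/\nu^2)
\end{equation}
uniformly in the strip. For the finitely many other values of $\nu$, $\det M$ (or $\Sigma_{22}$ if $\nu=0$) is positive for real $\qq$ by section \ref{sec2_2}, hence nonzero in a narrower strip.

Summing over $\nu$, the first term gives a contact term proportional to $\delta_{\xx,\mathbf 0}\,\delta(\tau)$. The second gives back the product of two fermion lines, and the remainder converges absolutely. The propagator of $(A,B)$ is thus a contact term plus a function that is $O(\eee^{-\kappa x})$ uniformly in $\tau$. The contact term restores the bare interaction, whose equal-time contractions are fixed by normal ordering. It produces no factor $\delta(0)$, since each $A$ or $B$ leg of a fermion loop has its own time variable.

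\paragraph{Graphs.} At a given order, a Taylor coefficient of $\mathcal S$ is a finite sum of connected graphs, built from these two kinds of lines and from local vertices, including those of the Jacobian. The time integrals are over a bounded interval. Half of the decay rate of each line suffices to sum over the internal positions along a spanning tree. The other half gives a factor decreasing exponentially with $L$, because the graph is connected.

\section{An inequality on graphs with two roots}\label{appB}

We prove (\ref{eq:forest}) by ordering the lines according to their length, an idea that goes back to Hepp \cite{Hepp}. The graph is connected, and has two roots a distance $r$ apart and $n$ other vertices. Every nonempty set of non-root vertices has at least four outgoing lines. Every set containing exactly one root has at least $k$.

Examine the lines in order of increasing $\ell_e$, breaking ties by a fixed numbering. Keep a line unless, together with those already kept, it closes a cycle or connects the two roots. The $n$ lines kept form the forest $F$.

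For $R\geq1$, call a line long if $\ell_e>R$, and short otherwise. The short lines group the vertices into connected clusters. Let $p(R)$ be the number of clusters containing no root, and $E(R)$ the number of long lines. Once all short lines have been examined, $n-p(R)$ of them have been kept. So $F$ contains exactly $p(R)$ long lines.

A line leaving a cluster is long and has two ends, whence $2E\geq4p$. If $R<r/(n+1)$, the roots lie in different clusters, since a self-avoiding path has at most $n+1$ lines. In that case $2E\geq4p+2k$. We integrate these inequalities over $R\geq1$ with the measure $\dd R/R$. Since $\int E\,\dd R/R=\sum_e\ln\ell_e$ and $\int p\,\dd R/R=\sum_{e\in F}\ln\ell_e$, we get
\begin{equation}
\sum_e\ln\ell_e\geq2\sum_{e\in F}\ln\ell_e+k\ln\frac r{n+1},
\end{equation}
which is (\ref{eq:forest}).

\section{Large-distance behavior of the dressed line}\label{appC}

If $\Pi_{ij}(\xx)=O(x^{-3d})$, then $\tilde\Pi_{ij}$ has $2d-1\geq d+1$ continuous derivatives. Let $\chi(\qq)$ be a smooth cutoff, supported inside the Brillouin zone and equal to one near the origin, and write
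\begin{equation}
\tilde Y_{ij}(\qq)=\frac{\kT}{K}\,\frac{q_iq_j}{q^2}\,\chi(\qq)+\tilde R_{ij}(\qq).
\end{equation}
Without $\chi$, the first term is a second derivative of the Coulomb potential in real space, and gives the dipolar term of (\ref{eq:dipole}). The cutoff changes this by a rapidly decreasing function of $x$.

At each order in $1/N$, the denominator in (\ref{eq:dyson}) is a power of $8\beta\Delta^2\Sigma_{11}(\qq,0)$, which vanishes only at $\qq=0$, as $q^2$. Since $u_i=\ii q_i+O(q^2)$ and $\tilde\Pi_{ij}=\beta K\delta_{ij}+O(q)$, the derivatives of $\tilde R_{ij}$ of order $n\leq d+1$ are $O(q^{1-n})$.

We split $\tilde R_{ij}$ by a smooth partition of unity into shells $q\approx2^{-p}$, $p\geq0$. The inverse Fourier transform of a shell is bounded directly by $C2^{-p(d+1)}$. After $d+1$ integrations by parts, it is also bounded by $Cx^{-d-1}$. Using the second bound for $2^p<x$ and the first otherwise gives $R_{ij}(\xx)=O(x^{-d-1}\ln x)$, which completes the proof of (\ref{eq:dipole}).

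\end{document}
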